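# Sharp stability thresholds for Filon moment recurrences, and a stable method for all degrees and frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recurrences for the Chebyshev moments of oscillatory kernels. The kernels have either an arbitrary real polynomial phase with finitely many algebraic singularities, or a Bessel or Hankel factor. We determine the threshold at which forward recursion loses polynomial stability. We then show that one banded least-squares problem recovers the first $N$ moments stably, for every $N$ and every frequency $\omega\ge1$, at a cost independent of $\omega$. For the kernel $\operatorname{sgn}(x)|x|^\alpha e^{i\omega x}$ we find the exact order of error growth for all $N\le\omega$. The previous bound covered $N\lesssim\sqrt\omega$.

## 1. Previous results and what is new

Filon–Clenshaw–Curtis quadrature requires the moments
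$$\sigma_n=\int_{-1}^1T_n(x)\,w(x)\,dx$$
of a kernel $w$ of frequency $\omega$. Maierhofer, Iserles and Peake [MIP, Theorem 1] show that a suitable differential equation for $w$ gives a recurrence which, with finitely many initial values, determines all moments. The construction of such recurrences is well understood; see [BBS] for the present state and the history. The recurrence is useful only if it determines the moments *stably*. The best results I know on this question are the following.

- For $e^{i\omega x}$, Domínguez, Graham and Smyshlyaev [DGS] give an algorithm that is stable for all $n$. There are extensions to a logarithmic factor [D] and to complex frequency [X]. All rest on three-term recurrences.
- For $e^{i\omega x^2}$, forward recursion is stable for $n<\omega-1$ [MIP, Theorem 2].
- For $\operatorname{sgn}(x)|x|^\alpha e^{i\omega x}$, initial errors grow by a factor $O(n)$ when $n\lesssim\sqrt\omega$ [MIP, Theorem 3]. An extension to $n\approx\omega$ is predicted there heuristically.
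- For the Hankel kernel of screen scattering, [MIP] predicts a threshold heuristically and describes the stability as "non-tractable for analytic study". For the Bessel recurrences of [PB, XX], the threshold $\omega/2$ is an experimental observation.

We prove three results.

1. **Theorem 1** gives the forward-stability threshold, with upper and lower bounds, for every kernel in the two classes below. It proves both thresholds predicted in [MIP].
2. **Theorem 2** is a stable version of [MIP, Theorem 1] for these classes, with no restriction relating $N$ to $\omega$. Unlike Oliver's algorithm [O], the resulting method needs no moments of high index and no count of growing solutions.
3. **Theorem 3** replaces [MIP, Theorem 3] by the exact order of growth on the whole range $N\le\omega$.

We treat only the Chebyshev basis and take the initial moments as given. The polynomial exponents in Theorems 1 and 2 are not computed.

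The energy in §3 is a discrete analogue of those used for weakly hyperbolic equations by Peyser [P] and D'Ancona–Spagnolo [DS]. The root separation it needs is of the kind introduced by Colombini–Orrù [CO]. Section 5.2 uses Levin's equation [L] as a dual problem.

## 2. Setting and results

Fix $-1=a_0<\dots<a_R=1$ and exponents $\alpha_j>-1$. Put
$$u=\prod_{j=0}^R|x-a_j|^{\alpha_j},\qquad A=(1-x^2)\prod_{0<j<R}(x-a_j),\qquad I_j=(a_{j-1},a_j).$$

**Class (P).** Here $w$ is a constant multiple of $ue^{i\omega g}$ on each $I_j$, where $g$ is a nonconstant real polynomial. Define
$$\mathcal Mp=A\Big(p'+i\omega g'p+\sum_j\frac{1+\alpha_j}{x-a_j}\,p\Big),\qquad [p,w]=Awp.$$

**Class (B).** Here $R=1$, $\beta,\nu\in\mathbb R$ and $\alpha_0>|\nu|-1$. With $y=1+x$, the kernel is $w=\rho v$, where $\rho=ue^{i\omega\beta y/2}$, $v=\mathcal C_\nu(\omega y/2)$, and $\mathcal C_\nu$ solves Bessel's equation. With $h=(1-x)A\rho p$, define
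$$\mathcal Mp=\rho^{-1}\big((yh')'+(\omega^2y/4-\nu^2/y)h\big),\qquad [p,w]=y(h'v-hv').$$

Throughout, $\omega\ge1$. Constants $c,C>0$, and those implied by $O$ and $\asymp$, depend only on the fixed parameters $a_j,\alpha_j,g,\beta,\nu$.

### The recurrence

In both classes,
$$w\,\mathcal Mp=[p,w]',\qquad [p,w]\to0\ \text{ at } a_j\text{ if $p$ is smooth there}.\tag{1}$$

Put $x=(z+z^{-1})/2$ and $s=(z-z^{-1})/(2i)$. Then $s^2=1-x^2$, $ds/dx=-x/s$ and $dz^n/dx=-inz^n/s$. It follows that $\mathcal Mz^n=z^nM_n(z)$ for a Laurent polynomial $M_n=\sum_{|l|\le K}m_l(n)z^l$. In class (P),
$$M_n=i\frac As(\omega F-n+V),\qquad F=s\,g'(x),\qquad V=-is\sum_j\frac{1+\alpha_j}{x-a_j}.\tag{2}$$

In class (B), $\mathcal M=A^2(\nabla^2+\omega^2/4)+Ae_1\nabla+e_2$ with $\nabla=d/dx+i\omega\beta/2$. Here $e_1=(2\alpha_0+3)(1-x)-(2\alpha_1+4)(1+x)$, and $e_2(x)$ is a polynomial of degree at most two, independent of $\omega$. With $F_\pm=(\beta\pm1)s/2$,
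$$M_n=-s^2(\omega F_+-n)(\omega F_--n)+\tfrac i2\omega\beta s^2e_1-ins(e_1+x)+e_2.\tag{3}$$

The leading coefficients are as follows.

| Class | $K$ | $m_K(n)$ |
|---|---|---|
| (P) | $R+\deg g$ | a nonzero constant times $\omega$ |
| (B), $\beta\ne\pm1$ | $4$ | $\omega^2(1-\beta^2)/64$ |
| (B), $\beta=\pm1$ | $3$ | $i\omega\beta(2n+2\alpha_0+2\alpha_1+7)/16$ |

Since $M_{-n}(1/z)=M_n(z)$, we have $\mathcal MT_n=\sum_lm_l(n)T_{n+l}$, where $T_{-n}=T_n$. All sequences below are even: $\xi_{-n}=\xi_n$. Define the residuals
$$r_n(\xi)=\frac{\sum_lm_l(n)\,\xi_{n+l}}{\max_l|m_l(n)|},\qquad n\ge0.$$
By (1), $r_n(\sigma)=0$. For the algebraic, quadratic and Hankel kernels of [MIP], these are exactly the Chebyshev recurrences of that paper.

Row $n$ determines $\xi_{n+K}$; for $n=0$ note that $m_{-K}(0)=m_K(0)$. Moreover $\max_l|m_l(n)|\asymp|m_K(n)|$ while $n/\omega$ stays bounded. Hence, for each fixed $D$,
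$$\max_{0\le n\le D+K}|\xi_n|\le C_D\Big(\max_{0\le n<K}|\xi_n|+\max_{0\le n\le D}|r_n(\xi)|\Big).\tag{4}$$

### Forward recursion

Initial errors and errors made at each step are amplified by the factor
$$\mathcal A(N)=\sup\Big\{\max_{0\le n\le N}|\xi_n|:\ |\xi_n|\le1\ (0\le n<K),\ \ |r_n(\xi)|\le1\ (n\ge0)\Big\}.$$
In class (P), put $G(\theta)=F(e^{i\theta})=\sin\theta\,g'(\cos\theta)$. Define $t_*$ and $\kappa$ as follows.

- **(P1)** If all zeros of $g'$ are simple and lie in $(-1,1)$, then $t_*=\min\{|G(\theta)|:G'(\theta)=0\}>0$ and $\kappa=1/2$. This includes linear $g$.
- **(P2)** If all zeros of $g'$ lie in $[-1,1]$ but (P1) fails, then $t_*=0$ and $\kappa=1/q$. Here $q\ge2$ is the largest multiplicity of a zero of $G$.
- **(P3)** If $g'$ has a zero in $\mathbb C\setminus[-1,1]$, then $t_*=\kappa=0$.
- **(B)** Here $\kappa=1/2$, and $t_*$ is the smallest nonzero number among $|1\pm\beta|/2$.

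**Theorem 1.** *There is $\tau>0$ such that, for $2\le N\le(t_*+\tau)\omega$,*
$$cN^{-C}e^{c\Psi}\le\mathcal A(N)\le CN^Ce^{C\Psi},\qquad \Psi=\omega^{-\kappa}(N-t_*\omega)_+^{1+\kappa}.$$

Thus forward recursion is polynomially stable for all $N\le t_*\omega$. For each fixed $t>t_*$, the amplification at $N\ge t\omega$ is exponentially large in $\omega$. The algebraic singularities do not affect the threshold. For $e^{i\omega x^r}$ with $r\ge3$, we have $\Psi=(N^r/\omega)^{1/(r-1)}$, so the transition already occurs on the scale $\omega^{1/r}$.

### All degrees and frequencies

**Theorem 2.** *There is $C_0$ with the following property. Let $N\ge2$, $0<\varepsilon\le1/2$, and let $L\ge C_0N\log(1/\varepsilon)$ be an integer. If*
$$|\xi_n|\le\varepsilon\ \ (0\le n<K),\qquad |r_n(\xi)|\le\varepsilon\ \ (0\le n\le L),\qquad|\xi_n|\le1\ \ (0\le n\le L+K),\tag{5}$$
*then $|\xi_n|\le CL^C\varepsilon$ for $0\le n\le N$. When $t_*>0$, it suffices that $L\ge C_0(N+\log(1/\varepsilon))$.*

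**Corollary.** *Scale $w$ so that $\|w\|_{L^1}\le1$. Suppose that $|\check\sigma_n-\sigma_n|\le\varepsilon$ for $0\le n<K$. With $L$ as in Theorem 2, let $\hat\sigma$ minimise*
$$\sum_{n=0}^{K-1}|\xi_n-\check\sigma_n|^2+\sum_{n=0}^L|r_n(\xi)|^2+\varepsilon^2\sum_{n=0}^{L+K}|\xi_n|^2=:\|\mathbf H\xi-\mathbf b\|_2^2.$$
*Then $|\hat\sigma_n-\sigma_n|\le CL^C\varepsilon$ for $0\le n\le N$. This remains true if $\mathbf H$ and $\mathbf b$ are perturbed by at most $\varepsilon/2$ in the 2-norm.*

After its rows are reordered, $\mathbf H$ is banded. Givens QR therefore finds $\hat\sigma$ in $O(L)$ operations, independently of $\omega$.

*Proof of the corollary.* Let $\mathbf H',\mathbf b'$ be the perturbed data. Since $|\sigma_n|\le1$, orthogonality of the least-squares residual gives
$$\|\mathbf H'(\hat\sigma-\sigma)\|_2\le\|\mathbf H'\sigma-\mathbf b'\|_2\le C\sqrt L\,\varepsilon.$$
Since $\|\mathbf H\xi\|_2\ge\varepsilon\|\xi\|_2$, we have $\|\mathbf H\xi\|_2\le2\|\mathbf H'\xi\|_2$ for all $\xi$. Hence $(\hat\sigma-\sigma)/(2C\sqrt L)$ satisfies (5). ∎

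### The exact growth law

Let $\mathcal A_0(N)$ be defined like $\mathcal A(N)$, but with all residuals zero. This is the quantity estimated in [MIP, Theorem 3].

**Theorem 3.** *Let $w=\operatorname{sgn}(x)|x|^\alpha e^{i\omega x}$ with $\alpha>-1$, and put $\gamma=\min(\alpha,1/2)$. For $0\le N\le\omega$,*
$$\mathcal A_0(N)\asymp\delta_N^{-1-\alpha}+\frac N{\sqrt\omega}\,\delta_N^{\gamma/2-1/4},\qquad\delta_N=1-\frac N\omega+\omega^{-2/3}.$$

So $\mathcal A_0$ is bounded in the range $N\lesssim\sqrt\omega$ of [MIP]. It is of order $1+N/\sqrt\omega$ for $N\le t\omega$ with fixed $t<1$. At $N=\lfloor\omega\rfloor$ it is of order $\omega^{\max(2-\alpha,\,2+2\alpha)/3}$. A linear bound holds on the whole range if and only if $\alpha\le1/2$.

## 3. An energy inequality

In this section $0\le n\le(t_*+1)\omega$. Let $M_n^0$ be the principal part of $M_n$: it is $i(A/s)(\omega F-n)$ in class (P), and the first term of (3) in class (B). Its $2K$ zeros $\lambda_j(t)$ depend only on $t=n/\omega$, and we label them continuously for $t\ge0$. They are of two kinds.

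- The *fixed roots* lie on the unit circle. They are the $2R$ simple zeros of $A/s$ in class (P), and two copies each of $\pm1$ in class (B).
- The *moving roots* solve $F(z)=t$. In class (B), $F$ stands for either of $F_\pm$, omitting one that vanishes identically.

Let $\Sigma$ consist of $0$ and the values of $t$ at which a moving root meets another root. This set is finite. Put
$$\Delta(t)=\operatorname{dist}(t,\Sigma),\qquad\mu_n=\frac1{1+\omega\Delta(n/\omega)}.$$
Then
$$\mu_n\ge\frac1{n+1},\qquad\Big|\frac{\mu_{n+1}}{\mu_n}-1\Big|\le2\mu_n,\qquad\sum_{n\le N}\mu_n\le C\log(N+2).\tag{6}$$

Write $\lambda_{j,n}=\lambda_j(n/\omega)$. For $J\subset\{1,\dots,2K\}$, define the monic polynomials
$$P_n=\frac{z^KM_n}{m_K(n)},\qquad Q_n^J=\prod_{j\notin J}(z-\lambda_{j,n}),\qquad Q_n=Q_n^{\emptyset}.$$
Their coefficients are bounded.

**Lemma 1.**

(a) *For $l\ne j$, $\ |\lambda_{j,n+1}-\lambda_{j,n}|\le C\mu_n\big(\mu_n+|\lambda_{j,n}-\lambda_{l,n}|\big)$.*

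(b) *$P_n-Q_n=\sum_{J\ne\emptyset}c_{J,n}\,\mu_n^{|J|}Q_n^J$ with $|c_{J,n}|\le C$.*

*Proof.* Let $t=n/\omega$. If $\omega\Delta(t)<2$, then $\mu_n>1/3$ and (a) is trivial. Part (b) then follows by expanding in the Newton basis $\prod_{j\le i}(z-\lambda_{j,n})$, $0\le i<2K$. So assume $\omega\Delta(t)\ge2$.

Let $t_0\in\Sigma$, and let $z_0$ be a zero of $F-t_0$ of multiplicity $q$. As $t\to t_0$ from either side, the $q$ nearby solutions of $F=t$ satisfy
$$\lambda_j(t)=z_0+(\zeta_j+o(1))|t-t_0|^{1/q},\qquad|F'(\lambda_j(t))|\asymp|t-t_0|^{1-1/q},\tag{7}$$
with distinct nonzero $\zeta_j$. In class (B), roots belonging to $F_+$ and $F_-$ meet only at $t_0=0$. There $q=1$, and the coefficients $2i/(\beta\pm1)$ are again distinct. By (7) and compactness, every moving root satisfies
$$|F'(\lambda_j(t))|\,|\lambda_j(t)-\lambda_l(t)|\ge c\,\Delta(t)\qquad(l\ne j).\tag{8}$$
Also, $|F'(\lambda_j)|$ varies by a bounded factor on $[t,t+1/\omega]$. Since $d\lambda_j/dt=1/F'(\lambda_j)$, (a) follows.

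For (b), put $\chi_J=\prod_{j\in J}\mu_n/(z-\lambda_{j,n})$. Call a rational function *admissible* if, modulo polynomials, it is a combination of the $\chi_J$, $J\neq\emptyset$, with bounded coefficients. We must show that $P_n/Q_n$ is admissible. Since $z\chi_J=\lambda_{j,n}\chi_J+\mu_n\chi_{J\setminus j}$ for $j\in J$, multiplication by a fixed polynomial preserves admissibility.

For a fixed root $\lambda_l$, partial fractions give
$$\frac1{\omega(F-t)(z-\lambda_l)}=\sum_{j:\,F(\lambda_j)=t}\frac1{\omega F'(\lambda_j)(\lambda_j-\lambda_l)}\Big(\frac1{z-\lambda_j}-\frac1{z-\lambda_l}\Big).\tag{9}$$
By (8), the coefficients are $O(\mu_n)$.

In class (P), $P_n/Q_n=1+V/(\omega(F-t))$. The fixed rational function $V$ has only simple poles, located at fixed roots. So (9) proves admissibility.

In class (B), put $S_\pm=1/\big(\omega(F_\pm-t)(z^2-1)\big)$. Both $s$ and $t$ are linear combinations of $F_+-t$ and $F_--t$ with constant coefficients. Hence (3) gives
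$$M_n/M_n^0=1+\phi_+S_++\phi_-S_-+\phi_0S_+S_-$$
with fixed polynomials $\phi_\pm(z),\phi_0(z)$.

Assign one copy of the fixed roots $1,-1$ to $S_+$ and the other to $S_-$. By (9), $S_+$ and $S_-$ are bounded combinations of the $\chi_{\{j\}}$ over two disjoint sets of indices. If $F_\pm\equiv0$, use $1/n\le2\mu_n$ in place of (9). Thus $S_+S_-$ is admissible, and so is $M_n/M_n^0$.

Finally, $P_n/Q_n=M_n/M_n^0$ unless $\beta=\pm1$. In that case there is an extra factor $2n/(2n+2\alpha_0+2\alpha_1+7)$, which lies in $(0,1)$. ∎

Given a sequence $\xi$ and a polynomial $Q=\sum_l q_lz^l$, write $Q[n]=\sum_lq_l\xi_{n-K+l}$. For $J\ne\emptyset$, put
$$E_{J,n}=\mu_n^{|J|-1}Q_n^J[n],\qquad E_n=\max_J|E_{J,n}|.$$
The Newton basis and (6) show that
$$c\,(n+1)^{1-2K}\max_{-K\le l<K}|\xi_{n+l}|\le E_n\le C\max_{-K\le l<K}|\xi_{n+l}|.\tag{10}$$

**Lemma 2.** *For every $J$ and every $j\in J$,*
$$|E_{J,n+1}-\lambda_{j,n}E_{J,n}|\le C\big(\mu_nE_n+|r_n(\xi)|\big).$$

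*Proof.* Drop the index $n$ from $\mu,\lambda,P,Q$. Put $\tilde E_J=\mu^{|J|-1}Q^J[n+1]$ and $\tilde E=\max_J|\tilde E_J|$. Since $(z-\lambda_j)Q^J=Q^{J\setminus j}$,
$$\tilde E_J-\lambda_jE_{J,n}=\mu^{|J|-1}Q^{J\setminus j}[n].$$
If $|J|\ge2$, the right side is $\mu E_{J\setminus j,n}$. If $|J|=1$, Lemma 1(b) shows that it is $P[n]-\mu\sum_Ic_{I,n}E_{I,n}$, and $|P[n]|\le C|r_n|$. Hence
$$|\tilde E_J-\lambda_jE_{J,n}|\le C(\mu E_n+|r_n|),\qquad\tilde E\le C(E_n+|r_n|).$$

It remains to show that $|E_{J,n+1}-\tilde E_J|\le C\mu\tilde E$. With $d_i=\lambda_{i,n}-\lambda_{i,n+1}$,
$$Q_{n+1}^J-Q^J=\sum_{\emptyset\ne I\subset J^c}\Big(\prod_{i\in I}d_i\Big)Q^{J\cup I}.$$
In each term choose $i\in I$. The identity
$$(\lambda_i-\lambda_j)Q^{J\cup I}=Q^{(J\cup I)\setminus j}-Q^{(J\cup I)\setminus i}$$
gives
$$(\mu+|\lambda_i-\lambda_j|)\,\big|Q^{J\cup I}[n+1]\big|\le3\mu^{2-|J|-|I|}\tilde E.$$
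By Lemma 1(a), the product of the $d$'s has modulus at most $C\mu^{|I|}(\mu+|\lambda_i-\lambda_j|)$. After multiplication by $\mu^{|J|-1}$, each term therefore contributes $O(\mu\tilde E)$. By (6), replacing $\mu^{|J|-1}$ with $\mu_{n+1}^{|J|-1}$ also contributes $O(\mu\tilde E)$. ∎

## 4. Proof of Theorem 1

**The roots.** We claim that, when $\kappa>0$, all roots are unimodular for $0\le t\le t_*$. We also claim that in every case
$$|\lambda_j(t)|=1+(c_j+o(1))(t-t_*)^\kappa\quad(t\downarrow t_*),\qquad\max_jc_j>0.\tag{11}$$

In case (P1), the trigonometric polynomial $G$ has degree $\deg g$ and $2\deg g$ simple real zeros per period. So $G'$ has exactly one zero between consecutive zeros of $G$, and it is simple. As $G$ is odd, $t_*$ is its smallest local maximum. All solutions of $G=t$ are therefore real for $0\le t\le t_*$. At $t_*$ a double root splits into a nonreal conjugate pair.

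In case (P2), use (7) at a zero of $G$ of multiplicity $q$. If $q\ge3$, some of the $q$ directions in the $\theta$-plane form a nonreal conjugate pair. If $q=2$, this happens at one of the two zeros $\pm\theta_0$, because $G$ is odd.

In case (P3), a root lies outside the unit circle at $t=0$. In class (B), the moving roots $e^{i\theta}$ solve $\sin\theta=2t/(\beta\pm1)$. This proves the claims.

Let $U=\{j:c_j>0\}$. Choose $c_0>0$ and $\tau\in(0,1)$ so that, for $t_*<t\le t_*+\tau$, we have $\Delta(t)=t-t_*$ and
$$1+3c_0\Delta^\kappa\le|\lambda_j|\le1+C\Delta^\kappa\quad(j\in U),\qquad|\lambda_j|\le1+c_0\Delta^\kappa\quad(j\notin U).$$

**Upper bound.** Lemma 2 gives
$$E_{n+1}\le\big(\max_j|\lambda_{j,n}|+C\mu_n\big)E_n+C|r_n|.$$
Each maximum is at least $1$, and their product over $n<N$ is at most $Ce^{C\Psi}$. Now (4), (6) and (10) give $\mathcal A(N)\le CN^Ce^{C\Psi}$.

**Lower bound.** Since $\mathcal A(N)\ge1$, we may assume that $\Psi$ exceeds a large constant. Then so does $N'=N-t_*\omega\ge\Psi$. Choose integers $n_1<n_2$ in $[t_*\omega+N'/3,\ t_*\omega+2N'/3]$ with $n_2-n_1\ge N'/4$. On this range,
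$$\epsilon_n:=c_0\Delta(n/\omega)^\kappa\asymp\Psi/N',\qquad\mu_n\le3/N'.$$
So $C\mu_n\le\epsilon_n$ there, where $C$ is the constant of Lemma 2.

Fix $j\in U$. Set $\xi_n=0$ for $0\le n<n_1-K$, and $\xi_{n_1-K+l}=\lambda_{j,n_1}^l$ for $0\le l<2K$. Continue the sequence by $r_n(\xi)=0$ for $n\ge n_1$. Its initial values vanish and its residuals are bounded.

At $n=n_1$, we have $E_{J,n}=0$ unless $j\in J$. Thus $E_{n_1}$ is attained at a set meeting $U$. Suppose the same holds at some $n\in[n_1,n_2)$. By Lemma 2,
$$\max_{J\cap U\ne\emptyset}|E_{J,n+1}|\ge(1+2\epsilon_n)E_n\ge\max_{J\cap U=\emptyset}|E_{J,n+1}|.$$
So the property persists, and $E_{n_2}\ge e^{c\Psi}E_{n_1}$. Since $n_2+K\le N$, (10) completes the proof. ∎

For $\beta\ne\pm1$ this proof uses no inequality on $\alpha_0,\alpha_1,\nu$. It therefore also proves the threshold $\omega/2$ observed in [XX], for every order $\nu$.

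## 5. Proof of Theorem 2

Assume (5) throughout this section.

### 5.1 Degrees well below the frequency

**Proposition 1.** *There are $\tau_0>0$ and $n_0$ such that, if $N\ge n_0$ and*
$$L_1:=\lceil2N\log(1/\varepsilon)\rceil\le\min(L,\tau_0\omega),$$
*then $|\xi_n|\le CN^C\varepsilon$ for $0\le n\le N$.*

*Proof.* Near $t=0$, each $|\lambda_j(t)|^2$ is a convergent real power series in a fractional power of $t$. Choose $\tau_0\le1$ so that, on $[0,\tau_0]$, we have $\Delta(t)=t$ and each root satisfies one of the following:

(i) $|\lambda_j|\le1$; (ii) $\log|\lambda_j|\ge c>0$; (iii) $|\lambda_j|$ is nondecreasing.

For a constant $\Theta\ge1$ chosen below, put
$$\varphi_m=(m+1)^{-\Theta}e^{-m/N},\qquad W=\max_{0\le m\le L_1}\varphi_mE_m.$$
By (10), it suffices to show that $W\le C\varepsilon$. We may assume $W>\varepsilon$.

Choose $n$ and $J$ with $W=\varphi_n|E_{J,n}|$. If $n\le n_0$, the claim follows from (4). If $n\ge L_1/2$, it follows from $E_n\le C$ and $\varphi_n\le\varepsilon$. We show that $n_0<n<L_1/2$ is impossible.

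Fix $j\in J$, and put
$$W_m=\varphi_m|E_{J,m}|,\qquad b_m=\log|\lambda_{j,m}|-\Theta\log\frac{m+2}{m+1}-\frac1N.$$
Here $\mu_m=1/(m+1)$ and $\varphi_{m+1}\le\min(\varphi_m,\mu_m)$. Hence Lemma 2 gives
$$|W_{m+1}-e^{b_m}W_m|\le\frac{C_2W}{m+1}\qquad(0\le m<L_1),\tag{12}$$
with $C_2\ge1$ independent of $\Theta$.

Set $\eta=1/(4C_2)$, $\Theta=72/\eta^2$ and $\ell=\lfloor\eta n\rfloor$. If $n_0$ is large enough, one of the following holds:

- **(F)** $b_m\le0$ for $n-\ell\le m<n$, and these terms sum to at most $-1$.
- **(R)** $b_m\ge0$ for $n\le m<n+\ell$, and these terms sum to at least $1$.

Indeed, (i) gives (F), since $b_m\le-\Theta/(m+2)$. Case (ii) gives (R), since $b_m\ge c/2$ when $m,N\ge n_0$. In case (iii),
$$b_{m+1}-b_m\ge\frac{\Theta}{(m+2)^2}\ge\frac{\Theta}{9n^2}$$
on these ranges, and $\Theta\ell(\ell-1)/(18n^2)\ge1$. So (F) holds if $b_n\le0$, and (R) holds if $b_n\ge0$.

Under (F), iterate (12) forward from $n-\ell$ to $n$. Under (R), iterate it backward from $n+\ell$ to $n$. Either way,
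$$W=W_n\le e^{-1}W+2C_2\frac\ell nW\le\big(e^{-1}+\tfrac12\big)W,$$
a contradiction. ∎

### 5.2 Truncation beyond the frequency

Define the *local kernels* $w_j$ as follows. In class (P) they are $ue^{i\omega g}\mathbf 1_{I_j}$, $1\le j\le R$. In class (B) they are $\rho v_j$, with $v_j=H_\nu^{(j)}(\omega y/2)$, $j=1,2$. Their $L^1$ norms are bounded uniformly in $\omega$. In class (B) this follows from
$$|H_\nu^{(j)}(\zeta)|\le C(1+\zeta^{-\nu'})\qquad(\zeta>0),$$
where we fix $\nu'$ with $|\nu|<\nu'<\alpha_0+1$.

**Lemma 3.** *There is $D$ such that, for all $\omega\ge1$ and all $n$, some polynomial $\varpi$ of degree at most $D$, with coefficients $O(\omega^C)$, satisfies $\int(T_n-\varpi)w_j\,dx=0$ for every $j$.*

*Proof.* By Cramer's rule, it suffices to find polynomials $\varpi_i$, of bounded degree and with bounded coefficients, such that
$$\Big|\det\Big(\int\varpi_iw_j\,dx\Big)\Big|\ge c\,\omega^{-C}.$$
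For each $\omega$ the $w_j$ are linearly independent, so some choice makes the determinant nonzero. Continuity and compactness therefore settle any bounded range of $\omega$.

For large $\omega$ we use Erdélyi's lemma [E]. For $\psi\in C_c^\infty[0,\infty)$, $b>0$ and an integer $q\ge1$, it states that
$$\int_0^\infty x^{b-1}\psi(x)e^{\pm i\omega x^q}dx=\Big(\frac{\Gamma(b/q)}q\,e^{\pm i\pi b/(2q)}\psi(0)+o(1)\Big)\omega^{-b/q}.$$

In class (P), for $1\le i\le R$, let $\varpi_i$ be $(Ag')^{D'}$ with all factors $x-a_i$ removed. Use a partition of unity and the lemma. All points other than $a_i$ contribute $O(\omega^{-D'/\deg g})$. Up to this error the matrix is bidiagonal. Its diagonal entries have order $\omega^{-(1+\alpha_i)/q_i}$, where $q_i$ is the order of vanishing of $g-g(a_i)$ at $a_i$. A large $D'$ gives the required bound.

In class (B), take $\varpi_i=(1+x)^{D'}(1-x)^i$ for $i=0,1$. Hankel's expansion gives
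$$H_\nu^{(1,2)}(\zeta)=e^{\pm i\zeta}\sum_{l<m}c_l^\pm\zeta^{-l-1/2}+O(\zeta^{-m-1/2}),\qquad c_0^\pm\ne0,$$
for all $\zeta>0$ when $m>|\nu|$. Choose $m$ large, then $D'$ large, and integrate termwise. We get $|\int\varpi_0w_j|\ge c\,\omega^{-\alpha_1-3/2}$. If $\beta\pm1\ne0$, Erdélyi's lemma gives
$$\frac{\int\varpi_1w_j}{\int\varpi_0w_j}\sim\frac{2(\alpha_1+1)}{i\omega(\beta\pm1)},$$
with the upper sign for $j=1$. If $\beta\pm1=0$, the ratio tends to a positive constant. In all cases the two ratios differ by at least $c/\omega$, which gives the bound. ∎

**Proposition 2.** *There is $C_1$ such that, if $L\ge C_1(N+\omega+\log(1/\varepsilon))$, then $|\xi_n|\le CL^C\varepsilon$ for $0\le n\le N$.*

*Proof.* Fix $n\le N$, and let $f=T_n-\varpi$ be given by Lemma 3.

*Step 1: the equation $\mathcal Mp=f$ has an entire solution.* Its only finite singular points are the $a_j$, and they are regular singular. We have
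$$\mathcal M(x-a_j)^m=d_j(m)(x-a_j)^m+\text{higher powers}.$$
In class (P), $d_j(m)=A'(a_j)(m+1+\alpha_j)$. In class (B),
$$d_0(m)=4\big((m+1+\alpha_0)^2-\nu^2\big),\qquad d_1(m)=4(m+1+\alpha_1)(m+2+\alpha_1).$$
None of these vanishes for an integer $m\ge0$. The Frobenius method therefore gives a solution $p^{[j]}$ analytic at $a_j$. It continues along the adjacent open intervals.

For each local kernel $\tilde w$ supported on $I_j$, (1) gives
$$[p^{[j-1]},\tilde w](x)=\int_{a_{j-1}}^xf\tilde w=\int_{a_j}^xf\tilde w=[p^{[j]},\tilde w](x),\qquad x\in I_j.\tag{13}$$
These brackets determine the function. This is clear in class (P). In class (B), the Wronskian relation $y(v_1v_2'-v_1'v_2)=-4i/\pi$ gives
$$h=\tfrac{i\pi}4\big(v_2[p,w_1]-v_1[p,w_2]\big).\tag{14}$$
So the local solutions agree, and they define a solution $p$ analytic near $[-1,1]$. There are no other singular points, so $p$ is entire.

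*Step 2: bounds on $p$.* In class (P), use (13) with the nearer endpoint of $I_j$. It gives $|p|\le C\max_{[-1,1]}|f|$ on $[-1,1]$. In class (B), use (13) and (14). In both classes we obtain
$$|p(x)|\le C\big(\omega/(1-x^2)\big)^C,\qquad-1<x<1.\tag{15}$$
The same formulas give $|p'(x_0)|\le C\omega^C$ at a fixed point $x_0\in I_1$.

Follow a fixed path from $x_0$ to the ellipse $|z|=2$ and around it, avoiding the $a_j$. Along it, $p$ (in class (B), the vector $(p,p'/\omega)$) solves a first-order linear system with coefficients $O(\omega)$ and forcing $O(2^N+\omega^C)$. By Gronwall's inequality, $|p|\le e^{C(N+\omega)}$ on the ellipse. Hence
$$p=\sum_{m\ge0}p_mT_m,\qquad|p_m|\le2^{1-m}e^{C(N+\omega)}.$$

Let $\tilde p=\sum_{m\le L}p_mT_m$, and put
$$\tilde f=f-\mathcal M\tilde p=\sum_{m>L}p_m\mathcal MT_m.$$
The coefficients of $\mathcal MT_m$ are $O((m+\omega)^2)$. So, for large $C_1$, the polynomial $\tilde f$ has degree at most $L+K$, and the moduli of its Chebyshev coefficients sum to at most $\varepsilon$. Also $|p-\tilde p|\le1$ on $[-1,1]$.

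By (15) and $\omega\le L$, we have $|\tilde p|\le CL^C$ for $|x|\le1-L^{-2}$. Chebyshev's extremal inequality extends this bound to $[-1,1]$, at the cost of the bounded factor $T_L(1/(1-L^{-2}))$. Thus $|p_m|\le CL^C$ for $m\le L$.

*Step 3: duality.* Define a linear functional $\Lambda$ on polynomials of degree at most $L+K$ by $\Lambda(T_m)=\xi_m$. Then
$$\xi_n=\Lambda(\varpi)+\sum_{m\le L}p_m\Lambda(\mathcal MT_m)+\Lambda(\tilde f).$$
The first term is $O(\omega^C\varepsilon)$ by (4). The second is $O(L^C\varepsilon)$ by the bound on the residuals. The third has modulus at most $\varepsilon$, because $|\xi_m|\le1$. ∎

### 5.3 Conclusion

By enlarging $C_0$, we may assume $N\ge n_0$ and $L\ge L_1$. If $L_1\le\tau_0\omega$, apply Proposition 1. Otherwise $\omega\le CN\log(1/\varepsilon)$, and Proposition 2 applies for large $C_0$.

Now let $t_*>0$ and $L\ge C_0(N+\log(1/\varepsilon))$. If $N\le t_*\omega$, continue $\xi$ beyond index $L+K$ with zero residuals and apply Theorem 1. Otherwise $\omega<N/t_*$, and Proposition 2 applies. ∎

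## 6. Proof of Theorem 3

Here $K=3$. By (4), we may assume that $\omega$ is large. For $b\in\{-1,0,1\}$, put
$$\zeta_n^b=\int_b^{b+i\infty}T_n(x)\,x^\alpha e^{i\omega x}\,dx,\qquad0\le\arg x\le\pi.$$
By (1), applied along the rays, these are even solutions of the recurrence. By reflection, $|\zeta_n^{-1}|=|\zeta_n^1|$.

Apply Watson's lemma to $\omega\zeta^{\pm1}$ and $\omega^{1+\alpha}\zeta^0$. Up to scalar factors of modulus $\asymp1$, their initial vectors are $(T_0(b),T_1(b),T_2(b))+o(1)$. The three limiting vectors are linearly independent. Therefore
$$\mathcal A_0(N)\asymp\max_{0\le n\le N}\big(\omega^{1+\alpha}|\zeta_n^0|+\omega|\zeta_n^1|\big).\tag{16}$$

Write $t=n/\omega\in[0,1]$ and $\delta=\delta_n$. We shall use the fact that $C\omega^{1/3}v-c\,\omega v^3$ is bounded above for $v\ge0$, uniformly in $\omega$.

### 6.1 The solution $\zeta^0$

Substituting $x=i\sinh v$ gives
$$|\zeta_n^0|=\tfrac12\int_0^\infty\big(e^{nv}+(-1)^ne^{-nv}\big)e^{-\omega\sinh v}\sinh^\alpha v\,\cosh v\,dv.$$
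Since $\sinh v\ge v+v^3/6$ and $\omega\delta=\omega-n+\omega^{1/3}$, the integrand is at most $Cv^\alpha e^{-\omega\delta v}$. For even $n$, it is at least $cv^\alpha$ on $0<v<1/(\omega\delta)$. As $\delta_n$ decreases and $\delta_{n-1}\asymp\delta_n$,
$$\max_{0\le n\le N}\omega^{1+\alpha}|\zeta_n^0|\asymp\delta_N^{-1-\alpha}.\tag{17}$$

### 6.2 The solution $\zeta^1$

Substituting $x=\sin\phi$ gives $\zeta_n^1=\frac12\big(i^nI(t)+i^{-n}I(-t)\big)$, where
$$I(t)=\int a(\phi)e^{i\omega\Phi(\phi)}d\phi,\qquad a=\sin^\alpha\phi\,\cos\phi,\qquad\Phi=\sin\phi-t\phi.$$
By Cauchy's theorem, the path may run along the real axis from $\pi/2$ to any $\phi_1\in(0,\pi/2)$, and then up the ray $\phi_1+iv$, $v\ge0$. On the ray,
$$\operatorname{Im}\Phi=\cos\phi_1\sinh v-tv.$$
We first isolate a real interval $Z$ that carries the main contribution.

*The integral $I(t)$ for $t\le1/2$, and $I(-t)$ for all $t$.* Take $\phi_1=\pi/6$. The ray contributes $O(1/\omega)$. For $I(t)$, let
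$$Z=\{\phi\in[0,\pi/2]:\ t/2\le\cos\phi\le3t/2\}.$$
Off $Z$, the function $\cos\phi/(\cos\phi-t)$ is bounded, and it is monotone on each side of $Z$. So $a/\Phi'$ is bounded and has bounded variation there. Integration by parts shows that this part contributes $O(1/\omega)$. The same argument, with no interval removed, gives $I(-t)=O(1/\omega)$.

*The integral $I(t)$ for $t>1/2$.* Let
$$Z=\{\phi\in[0,\pi/2]:\ \delta/2\le1-\cos\phi\le3\delta/2\},$$
and let $\phi_1\asymp\sqrt\delta$ be its left endpoint. To the right of $Z$, $|\Phi'|\ge c\phi^2$. Hence $a/\Phi'=O(\phi^{\gamma-2})$ and $(a/\Phi')'=O(\phi^{\gamma-3})$ there. Integration by parts gives a contribution $O(\omega^{-1}\delta^{\gamma/2-1})$.

On the ray, $|\sin\phi|^2=\sin^2\phi_1+\sinh^2v$ and $\delta^{-1/2}\le\omega^{1/3}$. Therefore
$$|a|\le C\delta^{\alpha/2}e^{C\omega^{1/3}v},\qquad\omega\operatorname{Im}\Phi\ge\tfrac12\omega\delta v-\omega^{1/3}v+c\,\omega v^3.$$
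So the ray contributes $O(\omega^{-1}\delta^{\alpha/2-1})$.

In both cases we have shown that
$$\omega\zeta_n^1=-\tfrac12i^n\omega\int_Zae^{i\omega\Phi}d\phi+O(\delta^{\gamma/2-1}).\tag{18}$$

*The integral over $Z$.* Let $t>0$. The interval $Z$ has length $\asymp t\sqrt\delta$. On it, $a\asymp t\delta^{\alpha/2}$ and $|\Phi''|\asymp\sqrt\delta$. Rescale $Z$ to $[0,1]$, and divide $a$ and $\Phi''$ by these sizes. The resulting functions have uniformly bounded derivatives of each order. The effective frequency is
$$\Omega=\omega t^2\delta^{3/2}.$$

Van der Corput's second-derivative estimate [S, Ch. VIII] bounds the rescaled integral by $C\Omega^{-1/2}$. That is,
$$\omega\Big|\int_Zae^{i\omega\Phi}d\phi\Big|\le C\,\Omega^{1/2}\delta^{\alpha/2-1}=C\frac n{\sqrt\omega}\,\delta^{\alpha/2-1/4}.\tag{19}$$

Suppose that $\Omega$ exceeds a large constant. Since $\omega^{-2/3}/\delta\le\Omega^{-2/3}$, the stationary point $\cos\phi=t$ stays away from the ends of the rescaled interval. The stationary phase formula then applies uniformly, and it gives the reverse of (19) with a smaller constant.

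### 6.3 Conclusion

The error term in (18) is $O(1)$ for $t\le1/2$. For $t>1/2$ it is $O(n\omega^{-1/2}\delta^{\gamma/2-1/4})$, because $\delta^{-3/4}\le\sqrt\omega$. Therefore
$$\omega|\zeta_n^1|\le C\big(1+n\omega^{-1/2}\delta_n^{\gamma/2-1/4}\big).$$
The right side increases with $n$. With (16) and (17), this proves the upper bound.

For the lower bound, fix a large constant $\Theta$. If $N\le\Theta\sqrt\omega$, then (17) suffices. Otherwise take
$$n=\begin{cases}\min\big(N,\lfloor\omega-\Theta\omega^{1/3}\rfloor\big),&\alpha\le1/2,\\ \min\big(N,\lfloor\omega/2\rfloor\big),&\alpha>1/2.\end{cases}$$
Then $\Omega\ge c\,\Theta^{3/2}$ and $\delta_n^\alpha\asymp\delta_n^\gamma$, with constants independent of $\Theta$. So the integral dominates the error term in (18), and
$$\omega|\zeta_n^1|\asymp n\omega^{-1/2}\delta_n^{\gamma/2-1/4}\asymp N\omega^{-1/2}\delta_N^{\gamma/2-1/4}.$$
With (16) and (17), this proves the lower bound. ∎
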